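\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Leb}{\mathcal{L}^1}
\newcommand{\Htil}{\widetilde{H}}
\newcommand{\util}{\widetilde{u}}
\newcommand{\step}[1]{\smallskip\textsc{#1}}

\begin{document}

\title[Measure solutions of nonlinear drift equations]{An elementary proof of existence and uniqueness for condensing solutions of nonlinear drift equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Carrillo, Di Francesco and Toscani on existence and uniqueness of entropy measure solutions to a one dimensional drift equation for Bose--Einstein particles. The solution is written down by Lax's formula, and uniqueness comes from one $L^p$ estimate with $p\to\infty$. No result from the theory of conservation laws or of viscosity solutions is assumed. We also correct a regularity requirement in the original statement, and compute the condensed mass in closed form.
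\end{abstract}

\maketitle

\section{Introduction}

This note concerns nonnegative measure solutions of
\begin{equation}\label{eq:original}
  \partial_\tau f=\partial_v\big(vf(1+f^\gamma)\big),\qquad \gamma>0,
\end{equation}
for $v\in\R$ and $\tau\ge0$, starting from a probability density $f_I$. For $\gamma=1$, this is what remains of the Fokker--Planck equation for bosons of Kaniadakis and Quarati \cite{KQ} when diffusion is switched off. In three dimensions, solutions of the full equation can blow up \cite{To}, and \eqref{eq:original} is a model in which the condensate can be followed after the blow-up. The substitution $f(v,\tau)=e^\tau\rho(e^\tau v,(e^{\gamma\tau}-1)/\gamma)$ turns \eqref{eq:original} into
\begin{equation}\label{eq:main}
  \rho_t=(x\rho^{1+\gamma})_x,\qquad \rho(\cdot,0)=f_I .
\end{equation}

Carrillo, Di Francesco and Toscani \cite{CDT} defined entropy measure solutions of \eqref{eq:main} through the pseudo-inverse of the distribution function. Their main result \cite[Theorem 5.2]{CDT} says that a $BV$ datum with connected compact support has exactly one such solution, whose density is a rescaled entropy solution of a scalar conservation law on two half-lines. Their proof takes existence, uniqueness, the $BV$ bound and the comparison principle for that law from the classical theory \cite{Ol,Kr,BLN,Ho}, and then transfers them to the pseudo-inverse. We know of no other proof. Later work on neighbouring models uses either Kru\v{z}kov's doubling of variables, as in the study of a hyperbolic Kompaneets equation in \cite{BIP}, or viscosity solutions, for the pseudo-inverse in \cite{CHR} and for the mass function in \cite{CGV}. The viscosity approach is already mentioned as a possibility in \cite{CDT}.

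We keep the change of variable of \cite{CDT}, which is part of the statement, and work with the mass $H$ lying beyond a given point. It solves a Hamilton--Jacobi equation. For existence we define $H$ by the formula of Hopf and Lax \cite{Hopf,Lax}, and read the required properties off the optimality condition for the minimizer. This part is classical, see \cite[Sections 3.3--3.4]{Ev}, and we prove what we use.

For uniqueness we estimate the difference of two mass functions in $L^p$. Energy estimates of this kind go back to Douglis \cite{Do}; see \cite[Section 3.3]{Ev}, and \cite{CGM} for later developments. They normally need a quantitative one-sided bound on $H_{\xi\xi}$, whereas here only the sign of the jumps of $H_\xi$ is known. Our key remark is that the sign condition gives such a bound \emph{up to a uniformly small error in the speed}. The constant in the bound is not controlled, but it is divided by $p$, and so disappears as $p\to\infty$. That the sign of the jumps is enough for bounded solutions is known from Dafermos' generalized characteristics \cite{Da}, and the primitive is used to similar ends in \cite{DOW}.

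The resulting proof needs no approximation scheme, doubling of variables, boundary traces, or fine structure of $BV$ functions in the plane. It uses only standard real analysis.

Some care with the statement is needed. The definition in \cite{CDT} leaves two regularity conventions implicit, and contains a requirement which fails for some of the admitted data. Remark \ref{rem:definition} makes the conventions explicit and relaxes the requirement. We prove existence and uniqueness in the relaxed class for all data, and we prove the original requirement for every datum that does not already violate it at $t=0$.

Section \ref{sec:law} treats the conservation law. Section \ref{sec:measure} recalls the notion of measure solution, and Section \ref{sec:existence} contains the main result, Theorem \ref{thm:main}. In Section \ref{sec:qualitative} we obtain the condensed mass and the condensation time as a by-product.

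\section{The one dimensional conservation law}\label{sec:law}

From now on $f_I\in BV(\R)$ is a probability density with connected compact support. One-sided limits are denoted by $u(\xi\pm)$ and one-sided derivatives by $\partial^\pm$. As in \cite{CDT}, set
\begin{equation}\label{eq:scaling}
  x(\xi)=\sign(\xi)\frac{(\gamma|\xi|)^{(1+\gamma)/\gamma}}{1+\gamma},\qquad
  u(\xi,t)=x'(\xi)\,\rho(x(\xi),t),\qquad g(u)=\frac{u^{1+\gamma}}{1+\gamma},
\end{equation}
and let $\xi(x)$ be the inverse of $x(\xi)$. This scaling preserves mass and the sign of jumps away from the origin. Since $x'(\xi)=(\gamma|\xi|)^{1/\gamma}$, we have $g(u)=|x|\rho^{1+\gamma}$, and \eqref{eq:main} becomes
\begin{equation}\label{eq:law}
  u_t=\sign(\xi)\,g(u)_\xi\quad(\xi\neq0),\qquad u(\xi,0)=u_I(\xi):=x'(\xi)f_I(x(\xi)).
\end{equation}
The function $u_I$ is in $BV(\R)$ and vanishes outside some interval $[-b,b]$. We put $M=\|u_I\|_{L^\infty}$.

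\begin{defin}[Entropy solutions]\label{def:entropy}
A nonnegative $u\in L^\infty([0,\infty);L^1(\R)\cap BV(\R))$ is an entropy solution of \eqref{eq:law} if it is a weak solution on each open half-line, with no boundary condition, and $\sign(\xi)\,(u(\xi+,t)-u(\xi-,t))\ge0$ for almost every $t>0$ and all $\xi\ne0$.
\end{defin}

The two half-lines are exchanged by reflection, so we consider $\xi>0$. Formally, the mass $H(\xi,t)=\int_\xi^\infty u(\eta,t)\,d\eta$ satisfies
\begin{equation}\label{eq:HJ}
  H_\xi=-u,\qquad H_t=-g(u).
\end{equation}
Let $u_0=u_I\chi_{(0,\infty)}$ and $H_0(\xi)=\int_\xi^\infty u_0$. For $\xi,\eta\in\R$ and $t>0$ let
\[
  \Phi(\eta;\xi,t)=H_0(\eta)+\gamma t\,g(w),\qquad w=w(\eta;\xi,t)=\Big(\frac{(\eta-\xi)_+}{t}\Big)^{1/\gamma}.
\]
Lax's formula reads
\begin{equation}\label{eq:lax}
  H(\xi,t)=\min_{\eta\ge\xi}\Phi(\eta;\xi,t),\qquad u(\xi,t)=w(\eta(\xi,t);\xi,t),
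\end{equation}
where $\eta(\xi,t)$ is the largest minimizer. We set $H(\cdot,0)=H_0$ and $u(\cdot,0)=u_0$.

\begin{lemma}[Lax's formula]\label{lem:lax}
The functions in \eqref{eq:lax} have the following properties for all $t>0$.
\begin{itemize}
\item[(i)] $0\le u\le M$, and $u=H=0$ for $\xi\ge b$. Moreover $u(\xi-,t)\le u(\xi+,t)$ for all $\xi$, and the total variation of $u(\cdot,t)$ is at most that of $u_0$.
\item[(ii)] $H$ is Lipschitz on $\R\times[0,\infty)$. If $u(\cdot,t)$ is continuous at $\xi$, then $H$ is differentiable at $(\xi,t)$ and \eqref{eq:HJ} holds there.
\item[(iii)] If $u(\xi-,t)=0$, then $H(\xi,t)=H_0(\xi)$ and $u_0(\xi+)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\Phi$ is $C^1$ in $(\xi,t)$, with $\Phi_\xi=-w$ and $\Phi_t=-g(w)$, while $\partial^\pm_\eta\Phi=w-u_0(\eta\pm)$. Hence every minimizer $\eta\ge\xi$ satisfies
\begin{equation}\label{eq:optimal}
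  u_0(\eta+)\le w(\eta;\xi,t)\le u_0(\eta-),
\end{equation}
the second inequality being trivial if $\eta=\xi$. In particular $u\le M$. For $\xi\ge b$ the only minimizer is $\xi$, so $u=H=0$ there.

Minimizers are ordered: if $\eta,\eta'$ are minimizers at $\xi<\xi'$, then $\eta\le\eta'$. Otherwise $\xi'\le\eta'<\eta$, and $\Phi(\eta;\cdot,t)-\Phi(\eta';\cdot,t)$ would be strictly decreasing on $[\xi,\xi']$, although it is $\le0$ at $\xi$ and $\ge0$ at $\xi'$. So $u(\cdot,t)$ has one-sided limits and jumps only upwards, and the minimizer is unique wherever $u(\cdot,t)$ is continuous.

Given $\xi_1<\dots<\xi_n$, group together the indices with the same $\eta=\eta(\xi_i,t)$. Within a group the values $u(\xi_i,t)$ decrease and, by \eqref{eq:optimal}, lie in $[u_0(\eta+),u_0(\eta-)]$. Insert $u_0(\eta-)$ before each group and $u_0(\eta+)$ after it. The enlarged sequence has variation at most that of $u_0$. This proves (i).

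Since $H_0$ is non-increasing, $H\le\Phi(\eta;\cdot)$ for every $\eta\in\R$. For two points $P,P'\in\R\times(0,\infty)$ with minimizers $\eta,\eta'$ we thus have
\[
  \Phi(\eta';P')-\Phi(\eta';P)\le H(P')-H(P)\le\Phi(\eta;P')-\Phi(\eta;P).
\]
Minimizers lie in $[\xi,\xi+M^\gamma t]$, so $H$ is locally Lipschitz for $t>0$, and limits of minimizers are minimizers. If $\eta$ is the only minimizer at $P$, then $\eta'\to\eta$ as $P'\to P$, and the display shows that $H$ is differentiable at $P$ with gradient $(-u,-g(u))$. This gradient is bounded, and $H_0(\xi+M^\gamma t)\le H(\xi,t)\le H_0(\xi)$, so (ii) follows.

Finally, if $u(\xi-,t)=0$, then $\xi=\eta(\xi-,t)$ is a minimizer at $\xi$. Together with \eqref{eq:optimal}, this gives (iii).
\end{proof}

We turn to uniqueness. A \emph{mass function} is a continuous function $H$ on $(0,\infty)\times[0,\infty)$ of the form $H(\xi,t)=\int_\xi^\infty u(\eta,t)\,d\eta$ with $u\ge0$, such that $H=0$ for $\xi\ge b$, $H_t=-g(u)$ in distributions, and for almost every $t>0$
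\begin{equation}\label{eq:jump}
  u(\cdot,t)\text{ has finite one-sided limits, with }u(\xi-,t)\le u(\xi+,t),\text{ at every }\xi>0 .
\end{equation}
By Lemma \ref{lem:lax}, formula \eqref{eq:lax} defines a mass function.

\begin{lemma}[Comparison]\label{lem:comparison}
Let $H,\Htil$ be mass functions and let $0<a<b$. If $u,\util\le L$ on $(a,b)\times(t_1,t_2)$ for some constant $L$, then $\max_{\xi\ge a}(H-\Htil)(\xi,t)$ is non-increasing on $[t_1,t_2]$.
\end{lemma}

\begin{proof}
The function $W=(H-\Htil)_+$ is Lipschitz on $[a,b]\times[t_1,t_2]$, with $|W_\xi|\le L$ and $W(b,t)=0$. By convexity, $g(\util)-g(u)\le\util^\gamma(\util-u)$. Hence, almost everywhere,
\begin{equation}\label{eq:transport}
  W_t\le c\,W_\xi,\qquad c:=\util^\gamma .
\end{equation}
The norms $E_p(t)=\|W(\cdot,t)\|_{L^p(a,b)}$, $p=2,3,\dots$, are bounded and Lipschitz uniformly in $p$, and they converge to the maximum in the statement. By Fatou's lemma it suffices to show that $\limsup_{p}E_p'(t)\le0$ for almost every $t$.

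Fix $t$ outside a null set, take $c=c(\cdot,t)$ right-continuous, and for $k\in\mathbb N$ let
\[
  c_k(\xi)=\sup_{a\le\eta\le\xi}\{c(\eta)-k(\xi-\eta)\},\qquad \delta_k=\sup_{[a,b]}\,(c_k-c).
\]
Then $c_k\ge c\ge0$, and $c_k+k\xi$ is non-decreasing. We claim that $\delta_k\to0$. If not, there are $\delta>0$ and points $\eta_k\le\xi_k$ in $[a,b]$ with
\[
  c(\eta_k)-c(\xi_k)\ge\delta+k(\xi_k-\eta_k).
\]
As $c$ is bounded, along a subsequence $\eta_k$ and $\xi_k$ tend to the same point $\xi_*$, each from a fixed side. The left-hand side then tends to $0$ or to $c(\xi_*-)-c(\xi_*+)$, which is $\le0$ by \eqref{eq:jump}. This contradiction proves the claim.

Since $c_k\ge0$, $c_k'\ge-k$ and $W(b,t)=0$, integration by parts gives $\int_a^bc_k\,(W^p)_\xi\,d\xi\le kE_p^p$. By \eqref{eq:transport} and H\"older's inequality,
\[
  E_p^{p-1}E_p'\le\int_a^bc\,W^{p-1}W_\xi\,d\xi\le\frac kp\,E_p^p+\delta_kL\,(b-a)^{1/p}E_p^{p-1}.
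\]
If $W(\cdot,t)\equiv0$, then $t$ is a minimum point of $E_p$ and $E_p'(t)=0$. Otherwise we divide by $E_p^{p-1}$ and get $\limsup_pE_p'(t)\le L\delta_k$. Letting $k\to\infty$ ends the proof.
\end{proof}

The definition of measure solution contains no bound that is uniform in time. The next lemma supplies one, by a category argument familiar from the theory of the Denjoy integral \cite{Sa}.

\begin{lemma}[Local boundedness]\label{lem:bounded}
If a mass function satisfies \eqref{eq:jump} for every $t>0$, then $u$ is bounded on $(a,b)\times(t_1,t_2)$ whenever $0<a<b$ and $0<t_1<t_2<\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:jump}, $N(t)=\|u(\cdot,t)\|_{L^\infty(a,b)}$ is finite for each $t>0$. We have
\[
  N(t)=\sup_{\ell>0}\frac{D_\ell(t)}{\ell},\qquad D_\ell(t)=\max_{\xi\ge a}\big(H(\xi,t)-H(\xi+\ell,t)\big).
\]
Each $D_\ell$ is continuous, so $N$ is lower semicontinuous. Let $K$ be the closed subset of $(0,\infty)$ formed by the times near which $N$ is unbounded. If $(s,t)$ does not meet $K$, then Lemma \ref{lem:comparison} applies to $H$ and $H(\cdot+\ell,\cdot)$ on its compact subintervals. By continuity $D_\ell(t)\le D_\ell(s)$, and so $N(t)\le N(s)$.

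Suppose that $K\ne\emptyset$. By Baire's theorem there is an interval $J=(r,r')$ with $r>0$, meeting $K$, such that $N$ is bounded on $J\cap K$. For $t\in J$, let $s$ be the last point of $K\cup\{r\}$ in $[r,t]$. Then $N(t)\le N(s)\le\max\{N(r),\sup_{J\cap K}N\}$. So $N$ is bounded on $J$, which contradicts $J\cap K\neq\emptyset$.
\end{proof}

\section{Measure solutions}\label{sec:measure}

Let $\mathcal M_0$ be the set of probability measures $\mu=m\delta_0+\rho\Leb$ with $m\in[0,1]$, $\rho\in L^1_+(\R)$, and $\supp(\rho)$ a compact interval. The distribution function and the pseudo-inverse of $\mu$ are
\[
  F(x)=\mu((-\infty,x]),\qquad X(z)=\inf\{x:\ F(x)>z\}\quad(0\le z<1),\qquad X(1)=X(1-).
\]
Recall that $X$ maps Lebesgue measure on $[0,1]$ to $\mu$. In terms of $X$, equation \eqref{eq:main} reads
\begin{equation}\label{eq:pseudo}
  X_t|X_z|^\gamma+X=0 .
\end{equation}
We keep the labels of \cite{CDT} for the following properties.
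\begin{itemize}
\item[(X1)] $X$ is continuous on $[0,1]$.
\item[(X2)] $X$ is non-decreasing.
\item[(X3)] If $0<z<1$ and $X(z)\ne0$, then $\partial^\pm X(z)$ exist and are finite and nonzero.
\item[(X4)] If $X(0)<0$, then $\partial^+X(0)=+\infty$.
\item[(X5)] If $X(1)>0$, then $\partial^-X(1)=+\infty$.
\end{itemize}
Property (X2) is automatic, and (X1) means that $\supp(\mu)$ is an interval. Assume (X1), and suppose that $\rho$ has finite one-sided limits at every $x\ne0$. Then $F$ and $X$ are locally inverse to each other where $X\neq0$, and
\begin{equation}\label{eq:slopes}
  \partial^\pm X(z)=X_z(z\pm)=\frac1{\rho(X(z)\pm)}\in(0,+\infty]\qquad\text{if }X(z)\ne0,
\end{equation}
with only one sign at $z=0$ and $z=1$. Thus (X3) holds, except that the value $+\infty$ may occur.

\begin{defin}[Entropy measure solutions]\label{def:measure}
A curve $\mu(t)=m(t)\delta_0+\rho(\cdot,t)\Leb\in\mathcal M_0$, $t\ge0$, with pseudo-inverses $X(\cdot,t)$, is an entropy measure solution of \eqref{eq:main} if the following hold.
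\begin{itemize}
\item[(In)] $\mu(0)=f_I\Leb$.
\item[(Re)] For all $t>0$, $X(\cdot,t)$ satisfies {\rm(X1), (X2), (X4), (X5)}, and $\rho(\cdot,t)$ has finite one-sided limits at every $x\neq0$.
\item[(Ol)] For all $t>0$ and $0<z<1$, $X_z(z-,t)\le X_z(z+,t)$ if $X(z,t)<0$, and the opposite inequality holds if $X(z,t)>0$.
\item[(Eq)] For almost every $z$, $X(z,\cdot)$ is absolutely continuous on each interval $[0,T]$. For all $t>0$, \eqref{eq:pseudo} holds for almost every $z$.
\end{itemize}
The solution is called \emph{strict} if $X(\cdot,t)$ satisfies {\rm(X1)--(X5)} for all $t\ge0$.
\end{defin}

\begin{remark}[Relation with the original definition]\label{rem:definition}
Strict solutions are those of \cite[Definition 5.1]{CDT}, with two conventions made explicit. The first is that $\rho$ has one-sided limits. Condition (Ol) is written in terms of such limits, and (X3) is described in \cite{CDT} as expressing the stronger property $\rho\in BV_{loc}(\R\setminus\{0\})$. The second is that $X$ is the time integral of $X_t$. With no regularity in time, nothing would link $\mu(0)$ to later times, and uniqueness would fail. The uniqueness proof in \cite{CDT} also relies on such conventions, since it treats any competitor as a weak solution of \eqref{eq:law} in $L^\infty([0,\infty);BV)$.

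Strictness cannot hold for all data. At $t=0$ it is a condition on $f_I$, which fails for $f_I=\chi_{[0,1]}$. Example \ref{exe:zero} shows that finiteness in (X3) can fail for $t>0$ as well. This is why we separate strictness from the rest of the definition.
\end{remark}

By \eqref{eq:slopes}, conditions (Ol), (X4) and (X5) together are equivalent to
\begin{equation}\label{eq:jumprho}
  \sign(x)\,\big(\rho(x+,t)-\rho(x-,t)\big)\ge0\qquad\text{for all }x\ne0 .
\end{equation}
Indeed, inside the support \eqref{eq:jumprho} is (Ol). At an endpoint facing away from the origin it says that $\rho$ tends to zero, which is (X4) or (X5). At an endpoint facing the origin, and outside the support, it always holds.

\section{Existence and uniqueness of entropy measure solutions}\label{sec:existence}

\begin{thm}[Existence and uniqueness]\label{thm:main}
Let $\gamma>0$, and let $f_I\in BV(\R)$ be a probability density with connected compact support. Then \eqref{eq:main} has exactly one global entropy measure solution $\mu$, and \eqref{eq:law} has exactly one entropy solution $u$. The absolutely continuous part $\rho\in L^\infty([0,\infty);L^1(\R))$ of $\mu$ is
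\begin{equation}\label{eq:rho}
  \rho(x,t)=\xi'(x)\,u(\xi(x),t).
\end{equation}
If {\rm(X3)} holds at $t=0$, then it holds for all $t\geq 0$. In particular, $\mu$ is strict if and only if $X(\cdot,0)$ satisfies {\rm(X3)--(X5)}.
\end{thm}

\begin{proof}
\textsc{Step 1: construction.} Let $H^\pm,u^\pm$ be given by \eqref{eq:lax} for the data $u_I(\pm\xi)\chi_{(0,\infty)}(\xi)$, and set $u(\pm\xi,t)=u^\pm(\xi,t)$ for $\xi>0$. Differentiating \eqref{eq:HJ} in distributions, and using Lemma \ref{lem:lax}(i)--(ii), we see that $u$ is an entropy solution. Define $\rho$ by \eqref{eq:rho}, and let
\begin{equation}\label{eq:mu}
  \mu(t)=m(t)\delta_0+\rho(\cdot,t)\Leb,\qquad m(t)=1-H^+(0,t)-H^-(0,t).
\end{equation}
As $H^\pm$ is non-increasing in time, $\mu(t)$ is a probability measure. It has compact support, and (In) holds. Its distribution function is
\begin{equation}\label{eq:F}
  F(x,t)=H^-(-\xi(x),t)\quad(x<0),\qquad F(x,t)=1-H^+(\xi(x),t)\quad(x\ge0).
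\end{equation}

\step{Step 2: regularity.} Let $t>0$. Suppose that $F(\cdot,t)$ is constant on an open interval not containing $0$. By Lemma \ref{lem:lax}(iii) it equals $F(\cdot,0)$ there. Since $\supp(f_I)$ is connected, the constant is $0$ or $1$. Hence $\supp(\mu(t))$ is an interval, which is (X1). On a half-line that carries initial mass we have $\Phi(\eta;0,t)>0$ for all $\eta\geq 0$, so $m(t)<1$. Therefore $\supp(\rho(\cdot,t))$ is the same interval, and $\mu(t)\in\mathcal M_0$. By Lemma \ref{lem:lax}(i), $\rho$ has finite one-sided limits off the origin and satisfies \eqref{eq:jumprho}. This proves (Re) and (Ol).

Suppose that (X3) fails at some $z\in(0,1)$, say with $x=X(z,t)>0$. By \eqref{eq:slopes} and \eqref{eq:jumprho}, $\rho(x-,t)=0$. Lemma \ref{lem:lax}(iii) gives $F(x,0)=F(x,t)=z$ and $f_I(x+)=0$. So $X(z,0)=x$, and (X3) already fails at $t=0$.

\step{Step 3: the equation.} From $0\le g(u^\pm)\le M^\gamma u^\pm$ we get $M^\gamma H^\pm_\xi\le H^\pm_t\le0$, and therefore
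\[
  H^\pm(\xi+M^\gamma s,t)\le H^\pm(\xi,t+s)\le H^\pm(\xi,t)\qquad(s,t\ge0).
\]
For $0<z<1$, the positive and negative parts of $\xi(X(z,t))$ are the lengths of the intervals $\{\xi>0:H^+(\xi,t)>1-z\}$ and $\{\xi>0:H^-(\xi,t)>z\}$. By the display they are $M^\gamma$-Lipschitz in $t$. Since $x(\cdot)$ is $C^1$, the function $X(z,\cdot)$ is Lipschitz on $[0,\infty)$.

Fix $t>0$. If $H^-(0,t)<z<1-H^+(0,t)$, then $X$ vanishes near $(z,t)$, and \eqref{eq:pseudo} holds. For almost every other $z$, the point $x=X(z,t)$ is nonzero and $\rho(\cdot,t)$ is continuous and positive at $x$, because $X(\cdot,t)$ maps Lebesgue measure to $\mu(t)$. By Lemma \ref{lem:lax}(ii) and \eqref{eq:F}, $F$ is differentiable at $(x,t)$, with $F_x=\rho>0$ and $F_t=x\rho^{1+\gamma}$. For $s$ near $t$ we have $F(X(z,s),s)=z$. Expanding this identity at $s=t$ gives $X_t=-x\rho^\gamma$. As $X_z=1/\rho$, this is \eqref{eq:pseudo}, and (Eq) is proved.

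\step{Step 4: uniqueness of $u$.} Let $\util$ be any entropy solution, and let $\Htil(\xi,t)=\int_\xi^\infty\util(\eta,t)\,d\eta$ for $\xi>0$. Given $\psi\in C_c^\infty((0,\infty)\times[0,\infty))$, test \eqref{eq:law} with $\int_0^\xi\psi(\eta,t)\,d\eta$. This is allowed, after a cut-off at infinity, because $\util(\cdot,t)$ is bounded in $L^1\cap L^\infty$. We find that $\Htil_t=-g(\util)$ weakly, with initial value $H_0$. After a change on a null set of times, $\Htil$ is thus Lipschitz and non-increasing in time, so it vanishes for $\xi\ge b$. Hence it is a mass function. Lemma \ref{lem:comparison}, used in both directions and for all $a\in(0,b)$, gives $\Htil=H^+$. By reflection, $\util=u$ almost everywhere.

\step{Step 5: uniqueness of $\mu$.} In this step $\mu,\rho,X$ refer to an arbitrary entropy measure solution, and $\util$ is obtained from $\rho$ by \eqref{eq:scaling}. By (Eq) and \eqref{eq:slopes}, $X_t=-X\rho(X,t)^\gamma$ almost everywhere on $\{X>0\}$. Let $0\le\psi\in C_c(0,\infty)$ and $\Psi(x)=\int_{-\infty}^x\psi$, and put $G(x,t)=\mu(t)((x,\infty))$. Then $\int\psi\,G(\cdot,t)\,dx=\int_0^1\Psi(X(z,t))\,dz$. For $0\le s<t$, absolute continuity and Tonelli's theorem give
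\[
  \int_0^\infty\psi\,\big(G(\cdot,t)-G(\cdot,s)\big)\,dx=\int_s^t\!\!\int_0^1\psi(X)X_t\,dz\,d\sigma=-\int_s^t\!\!\int_0^\infty\psi\,x\rho^{1+\gamma}\,dx\,d\sigma .
\]
So $x\rho^{1+\gamma}$ is locally integrable and $G_t=-x\rho^{1+\gamma}$ for $x>0$. Also $G$ is weakly continuous in $t\ge0$. Being monotone and continuous in $x>0$, it is jointly continuous.

It follows that $\Htil(\xi,t)=G(x(\xi),t)=\int_\xi^\infty\util(\eta,t)\,d\eta$ is continuous, solves $\Htil_t=-g(\util)$ with initial value $H_0$, and hence vanishes for $\xi\ge b$. By \eqref{eq:jumprho}, $\util$ satisfies \eqref{eq:jump} for every $t>0$. Lemmas \ref{lem:bounded} and \ref{lem:comparison} now give
\[
  \max_{\xi\ge a}|\Htil-H^+|(\xi,t)\le\max_{\xi\ge a}|\Htil-H^+|(\xi,s)\qquad(0<a<b,\ 0<s<t).
\]
The right-hand side tends to $0$ as $s\to0$. Thus $\mu(t)$ agrees with \eqref{eq:mu} on $x>0$, and by reflection on $x<0$. Both measures have total mass one, so their atoms at the origin agree too.
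\end{proof}

\begin{example}[An interior zero]\label{exe:zero}
Let $f_I$ be a multiple of $|x-1|^{1/\gamma}\chi_{[0,2]}$, and let $\xi_0=\xi(1)$. Then $u_0(\eta)\le C|\eta-\xi_0|^{1/\gamma}$, so \eqref{eq:optimal} gives $w\le Ct^{1/\gamma}w$ for every minimizer at $\xi_0$. For $t<C^{-\gamma}$ the only minimizer is therefore $\xi_0$, and $\rho(1\pm,t)=0$. By \eqref{eq:slopes}, $X_z=+\infty$ at $z=1/2$ for these times. By uniqueness, no solution with this datum satisfies (X3) for all $t>0$.
\end{example}

\section{Qualitative and asymptotic behaviour}\label{sec:qualitative}

Evaluating Lax's formula at the origin gives an explicit form of the condensation result \cite[Theorem 6.1]{CDT}.

\begin{corollary}[The condensed mass]
In the setting of Theorem \ref{thm:main}, for all $t>0$,
\begin{equation}\label{eq:mass}
  m(t)=\max_{\alpha\le0\le\beta}\int_\alpha^\beta\Big(f_I(x)-(\gamma t)^{-1/\gamma}\Big)\,dx .
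\end{equation}
The function $m$ is continuous, and it vanishes exactly for
\[
  t\le t_c:=\frac1\gamma\Big(\sup_{x\ne0}\frac1x\int_0^xf_I(y)\,dy\Big)^{-\gamma}\in(0,\infty).
\]
For $t>t_c$, $m$ is strictly increasing and $\rho(\cdot,t)\notin L^\infty(\R)$. If $\supp(f_I)\cup\{0\}\subset[A,B]$, then $1-m(t)\le(B-A)(\gamma t)^{-1/\gamma}$.
\end{corollary}

\begin{proof}
With $\beta=x(\eta)\geq 0$ we have $\Phi(\eta;0,t)=\int_\beta^\infty f_I\,dx+\beta(\gamma t)^{-1/\gamma}$, and similarly on the left. So \eqref{eq:mass} follows from \eqref{eq:mu}, and $m$ is continuous because $H^\pm$ is. The maximum in \eqref{eq:mass} is positive exactly when some average $\frac1x\int_0^xf_I$ exceeds $(\gamma t)^{-1/\gamma}$, that is, when $t>t_c$.

In that case an optimal interval has positive length, and the integral over it increases strictly with $t$. Moreover $\eta(0,t)>0$ on at least one half-line. As minimizers are ordered, $u^\pm(0+,t)>0$ for the corresponding sign, and \eqref{eq:rho} shows that $\rho$ is unbounded near the origin. The last estimate follows by choosing $[\alpha,\beta]=[A,B]$.
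\end{proof}

For $f_I=\chi_{[0,1]}$, formula \eqref{eq:mass} gives $m(t)=(1-(\gamma t)^{-1/\gamma})_+$, in agreement with \cite[Example 4.2]{CDT}.

\end{document}
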